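# Non-rational conjugacy classes in semisimple groups

Claude

*Autonomous unpublished manuscript*

## Introduction

Popov proved that every orbit of a connected reductive group in its Lie algebra is a rational variety [Po, Theorem 1]. His proof uses the fact that the centralizer of a semisimple element of the Lie algebra is a Levi subgroup, so it does not carry over to the conjugacy classes of the group itself. Whether these classes are rational is a case of the old rationality problem for homogeneous spaces and, to our knowledge, it had not been decided.

The positive results of Chin and Zhang [CZ] concern certain connected stabilizers. The non-rational homogeneous spaces recalled in [Po] have finite stabilizers and go back to Saltman's work on Noether's problem [Sa]. Colliot-Thélène, Kunyavskiĭ, Popov and Reichstein [CKPR] showed that, for most simply connected simple groups, the generic class is not stably rational over the field of class functions. That class does, however, become rational over an algebraic closure.

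We show that the answer is negative over $\mathbb C$. Let $A$ be the Klein four-group, let $r\geqslant 3$, let $m_1,\dots,m_r\geqslant 2$, and put
$$\mathbf G=(\mathbf{Spin}_{4m_1}\times\cdots\times\mathbf{Spin}_{4m_r})/A,$$
where $A$ is embedded diagonally in the centre. *Then $\mathbf G$ has a semisimple conjugacy class which is not stably rational, and not even retract rational* (Theorem 4.1). Our smallest example is a class of dimension $66$ in $\mathbf{Spin}_8^3/A$.

The obstruction is a cohomology operation which vanishes on $H^3(\mathbf X,\mathbb Z/2)$ when $\mathbf X$ is smooth, projective and retract rational (see §1). The use of Steenrod operations in this way is due to Benoist and Ottem [BO], and Milnor's operations were used for the same purpose by Kameko [Ka]. In §2 we produce classes on which this operation does not vanish. They come from a Mayer–Vietoris sequence on a resolution of $(\mathbf Y_1\times\cdots\times\mathbf Y_r)/A$, whenever each $\mathbf Y_j$ is simply connected and has two fixed points in different connected components of its non-free locus (Theorem 2.5).

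In §3 we consider a class $\mathbf C$ of $\mathbf{Spin}_{4m}$ whose centralizers are Levi subgroups, and on which the centre acts through the relative Weyl group. We extend this action to a projective model and find two such fixed points, by means of an identity in the Clifford algebra. The main theorem is deduced in §4.

## Notation

**Varieties, cohomology.** All varieties are complex, and cohomology is singular cohomology. An irreducible variety is *retract rational* if the identity of some non-empty open subset factors through an open subset of an affine space. This property is a stable birational invariant, and stably rational varieties have it. Smooth projective varieties are assumed to be connected. Recall that they are simply connected if they are rational.

**The Klein four-group.** We write $A=\{1,\sigma,\tau,\sigma\tau\}$ and $H^*(A,\mathbb Z/2)=\mathbb F_2[a,b]$, with $a$ and $b$ of degree $1$. If $A$ acts on a variety $\mathbf Y$, we set
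$$\Sigma(\mathbf Y)=\mathbf Y^\sigma\cup\mathbf Y^\tau\cup\mathbf Y^{\sigma\tau}.$$
Two points of $\mathbf Y^A$ are called *unlinked* if they lie in different connected components of $\Sigma(\mathbf Y)$. If such points exist and $\mathbf Y$ is connected, then the action is faithful. Two fixed points are unlinked as soon as their images under some equivariant morphism are.

If $\alpha\in H^k_A(\mathbf Y,\mathbb Z/4)$ is an equivariant class and $p\in\mathbf Y^A$, then $\alpha(p)\in H^k(A,\mathbb Z/4)$ denotes the restriction of $\alpha$ to $p$.

## 1. Preliminaries

**1.A. A cohomology operation.** Let $Q_1=Sq^1Sq^2+Sq^2Sq^1$. This stable operation is a derivation of mod $2$ cohomology [Mi]. Let $\iota:\mathbb Z/2\to\mathbb Z/4$ be the inclusion. By the Bockstein exact sequence, the kernel of $\iota_*$ is the image of $Sq^1$. We set
$$\Theta=\iota_*\circ Q_1:H^k(-,\mathbb Z/2)\longrightarrow H^{k+3}(-,\mathbb Z/4).$$

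**Lemma 1.1.** (a) *$\Theta$ commutes with inverse images, with Mayer–Vietoris connecting maps, and with the Gysin maps of morphisms of smooth projective varieties.*

(b) *$\Theta$ vanishes on classes of degree $1$.*

(c) *$\Theta(ab)\neq0$ in $H^5(A,\mathbb Z/4)$.*

PROOF – (a) The first two assertions hold for any stable operation. A Gysin map is composed of the Thom isomorphism of a complex vector bundle, an inverse image and a desuspension. The operation $Q_1$ kills the Thom class of a complex vector bundle, since it has odd degree and the universal Thom space has no odd cohomology. Being a derivation, $Q_1$ therefore commutes with the Thom isomorphism. So does $\iota_*$, because the Thom class is integral.

(b) If $\eta$ has degree $1$, then $Q_1\eta=\eta^4=Sq^1(\eta^3)$.

(c) We have $Q_1(ab)=a^4b+ab^4$, and $Sq^1(a^4b+ab^4)=a^4b^2+a^2b^4\neq0$. As $Sq^1Sq^1=0$, the class $Q_1(ab)$ is not in the image of $Sq^1$. ■

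The next proposition is a criterion of the type found in [BO] and [Ka].

**Proposition 1.2.** *Let $\mathbf X$ be a smooth projective retract rational variety. Then $\Theta$ vanishes on $H^3(\mathbf X,\mathbb Z/2)$.*

PROOF – Such a variety has an integral decomposition of the diagonal [CP, §1]. This means that, in the Chow group of $\mathbf X\times\mathbf X$,
$$[\Delta]=[\mathbf X\times\{x\}]+\sum_k n_k[\Gamma_k],$$
where $n_k\in\mathbb Z$ and each $\Gamma_k$ is an irreducible subvariety whose first projection $\mathbf D_k$ has codimension $d_k\geqslant1$. Let $f_k:\tilde{\mathbf D}_k\to\mathbf X$ be a projective resolution of $\mathbf D_k$ followed by the inclusion. Since $\Gamma_k$ dominates $\mathbf D_k$, it is the birational image of a subvariety $\tilde\Gamma_k$ of $\tilde{\mathbf D}_k\times\mathbf X$.

Let $c\in H^3(\mathbf X,\mathbb Z/2)$, and apply $\Gamma\mapsto \mathrm{pr}_{1*}([\Gamma]\cdot\mathrm{pr}_2^*c)$ to the above equality. The term $\mathbf X\times\{x\}$ gives $0$, so
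$$c=\sum_k n_k\,f_{k*}(\eta_k),\qquad \eta_k=\mathrm{pr}_{1*}([\tilde\Gamma_k]\cdot\mathrm{pr}_2^*c)\in H^{3-2d_k}(\tilde{\mathbf D}_k,\mathbb Z/2).$$
Each $\eta_k$ is zero or of degree $1$. Hence $\Theta(c)=0$ by Lemma 1.1 (a) and (b). ■

**1.B. Resolutions.** We use Hironaka's theorem in its functorial form [Ko, Theorem 3.36 and 3.9.1]. Every variety $\mathbf V$ has a resolution $\mathcal R(\mathbf V)\to\mathbf V$ which is a projective morphism and an isomorphism over the smooth locus. Its formation commutes with smooth morphisms, and every action of an algebraic group on $\mathbf V$ lifts to $\mathcal R(\mathbf V)$.

**Lemma 1.3.** *Let $\mathbf P$ be a smooth projective $A$-variety and let $p\in\mathbf P^A$. The fibre of $\mathcal R(\mathbf P/A)\to\mathbf P/A$ over the image of $p$ has no cohomology in odd degree, for any coefficients.*

PROOF – Let $\mathfrak t$ be the tangent space at $p$. An equivariant choice of local coordinates gives an equivariant morphism to $\mathfrak t$ from an $A$-stable affine neighbourhood of $p$. The induced morphism of quotients is an isomorphism on completed local rings at the image of $p$, so it is étale near this point. By functoriality, our fibre is isomorphic to the fibre $\mathbf E$ of $\mathcal R(\mathfrak t/A)$ over the origin.

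Diagonalize the action of $A$ on $\mathfrak t$. The diagonal torus acts on $\mathcal R(\mathfrak t/A)$, which is thus a smooth quasi-projective toric variety. Choose a one-parameter subgroup $\lambda$ having positive weights on $\mathfrak t$ and finitely many fixed points on $\mathcal R(\mathfrak t/A)$. A point $x$ lies in $\mathbf E$ if and only if $\lambda(t)x$ has a limit as $t\to\infty$. So the projective set $\mathbf E$ is a union of Białynicki-Birula cells of $\mathcal R(\mathfrak t/A)$, and these form a paving of $\mathbf E$ by affine spaces [BB]. ■

**1.C. Fixed points.** We let $A$ act on $\mathbb C^2$ by $\sigma(y,z)=(-y,z)$ and $\tau(y,z)=(y,-z)$. The following lemma is a special case of the "going down" theorem in the appendix to [RY].

**Lemma 1.4 (Kollár–Szabó).** *Let $\mathbf Y$ be a projective algebraic set with an action of $A$. If there is an equivariant rational map $\mathbb C^2\dashrightarrow\mathbf Y$, then $\mathbf Y^A\neq\varnothing$.*

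PROOF – The map is defined outside a finite set. Its restriction to the line $y=0$ extends to an equivariant morphism on this line, and the image of the origin is fixed. ■

## 2. Quotients by the Klein four-group

**2.A. The set-up.** *In this subsection and the next one, $\mathbf P$ is a smooth projective $A$-variety such that $\Sigma=\Sigma(\mathbf P)$ has codimension at least $4$.* We set
$$\mathbf U=(\mathbf P\setminus\Sigma)/A\qquad\text{and}\qquad\mathbf X=\mathcal R(\mathbf P/A),$$
and we denote by $\pi:\mathbf X\to\mathbf P/A$ the resolution. We view $\mathbf U$ as an open subset of $\mathbf X$.

Let $\mathbf B$ be an $A$-stable subset of $\mathbf P$, open for the classical topology. The pair $(\mathbf B,\mathbf B\setminus\Sigma)$ has no cohomology in degrees less than $8$, hence no equivariant cohomology in these degrees. So restriction is an isomorphism
$$H^5_A(\mathbf B,\mathbb Z/4)\xrightarrow{\ \sim\ }H^5((\mathbf B\setminus\Sigma)/A,\mathbb Z/4).\tag{2.1}$$
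If $\Omega$ is an open subset of $\mathbf X$ containing $\mathbf U$ and if $\alpha\in H^5(\Omega,\mathbb Z/4)$, we denote by $\hat\alpha\in H^5_A(\mathbf P,\mathbb Z/4)$ the class corresponding to $\alpha|_{\mathbf U}$.

**2.B. Values at fixed points.**

**Lemma 2.2.** *Let $p\in\mathbf P^A$, with image $\bar p$ in $\mathbf P/A$. If $\Omega$ contains $\mathbf U\cup\pi^{-1}(\bar p)$, then $\hat\alpha(p)=0$ for every $\alpha\in H^5(\Omega,\mathbb Z/4)$.*

PROOF – By Lemma 1.3, $\alpha$ vanishes on $\pi^{-1}(\bar p)$, hence on a neighbourhood of this compact set. As $\pi$ is proper, this neighbourhood contains $\pi^{-1}(\mathbf B/A)$ for some $A$-stable open neighbourhood $\mathbf B$ of $p$. In particular $\alpha$ vanishes on $(\mathbf B\setminus\Sigma)/A$. By (2.1), $\hat\alpha$ vanishes on $\mathbf B$, and so at $p$. ■

**Proposition 2.3.** *Assume that $\mathbf P/A$ is retract rational, and that $\Sigma$ is the disjoint union of two $A$-stable closed subsets $\Sigma^0$ and $\Sigma^1$. Then there exists $\beta\in H^5_A(\mathbf P,\mathbb Z/4)$ such that, for every $p\in\mathbf P^A$,*
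$$\beta(p)=\begin{cases}0&\text{if }p\in\Sigma^0,\\ \Theta(ab)&\text{if }p\in\Sigma^1.\end{cases}$$

PROOF – Let $\Omega_k=\mathbf U\cup\pi^{-1}(\Sigma^k/A)$ for $k=0,1$. These two open subsets cover $\mathbf X$, and their intersection is $\mathbf U$. Let $\delta$ be the connecting map of the Mayer–Vietoris sequence, and let $\omega\in H^2(\mathbf U,\mathbb Z/2)$ be the inverse image of $ab$.

The class $\delta\omega$ lies in $H^3(\mathbf X,\mathbb Z/2)$. By Lemma 1.1 (a) and Proposition 1.2,
$$\delta(\Theta\omega)=\Theta(\delta\omega)=0.$$
Exactness of the sequence with coefficients in $\mathbb Z/4$ then provides classes $\alpha_k\in H^5(\Omega_k,\mathbb Z/4)$ with $\Theta\omega=\alpha_0|_{\mathbf U}+\alpha_1|_{\mathbf U}$. By (2.1), $\hat\alpha_0+\hat\alpha_1$ is the inverse image of $\Theta(ab)$. So
$$\hat\alpha_0(p)+\hat\alpha_1(p)=\Theta(ab)\qquad\text{for all }p\in\mathbf P^A.$$
By Lemma 2.2, $\hat\alpha_k(p)=0$ if $p\in\Sigma^k$. The class $\beta=\hat\alpha_0$ has the required values. ■

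**2.C. Products.** Let $\mathbf Y_1,\dots,\mathbf Y_r$ be simply connected smooth projective $A$-varieties, and let $p_j^0,p_j^1\in\mathbf Y_j^A$. We let $A$ act diagonally on $\mathbf P=\mathbf Y_1\times\cdots\times\mathbf Y_r$. For $I=(i_1,\dots,i_r)\in\{0,1\}^r$, we set $p_I=(p_1^{i_1},\dots,p_r^{i_r})$ and $|I|=i_1+\cdots+i_r$.

**Lemma 2.4.** *If $k<2r$ and $\beta\in H^k_A(\mathbf P,\mathbb Z/4)$, then $\sum_I(-1)^{|I|}\beta(p_I)=0$.*

PROOF – Let $\rho_j:\mathbf P\to\mathbf P$ replace the $j$-th coordinate by $p_j^0$. The maps $\rho_j$ are equivariant commuting idempotents. So
$$e=(1-\rho_1^*)\cdots(1-\rho_r^*)$$
acts as an idempotent on $H^*_A(\mathbf P,\mathbb Z/4)$, and on the spectral sequence $H^u(A,H^v(\mathbf P,\mathbb Z/4))$ converging to it.

By the Eilenberg–Zilber theorem, the image of $e$ in $H^v(\mathbf P,\mathbb Z/4)$ is computed by the tensor product of the chain complexes of the pairs $(\mathbf Y_j,p_j^0)$. Each of these has homology only in degrees at least $2$, so this image is zero for $v<2r$. Thus $e$ kills the graded pieces of a finite filtration of $H^k_A(\mathbf P,\mathbb Z/4)$. Being idempotent, it kills this group. It remains to evaluate the equality $e\beta=0$ at $p_{(1,\dots,1)}$. ■

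**Theorem 2.5.** *Assume that $r\geqslant3$, and that $p_j^0$ and $p_j^1$ are unlinked for every $j$. Then $(\mathbf Y_1\times\cdots\times\mathbf Y_r)/A$ is not retract rational.*

PROOF – Let $\mathbb P^3$ be the projective space of the regular representation of $A$. It has a fixed point, and $\Sigma(\mathbb P^3)$ has codimension $2$. Replacing $\mathbf Y_1$ by $\mathbf Y_1\times\mathbb P^3$ preserves the hypotheses. It also preserves the stable birational class of the quotient: over the free locus, the new quotient is the projectivization of a vector bundle on the old one. Since $A$ acts faithfully on each $\mathbf Y_j$, we may therefore assume that $\Sigma(\mathbf P)$ has codimension at least $4$.

Let $\Sigma_j$ be the connected component of $p_j^1$ in $\Sigma(\mathbf Y_j)$. It is $A$-stable. Since $\Sigma(\mathbf P)\subset\prod_j\Sigma(\mathbf Y_j)$, the subset
$$\Sigma^1=\Sigma(\mathbf P)\cap(\Sigma_1\times\cdots\times\Sigma_r)$$
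is $A$-stable, open and closed in $\Sigma(\mathbf P)$. It contains $p_I$ if and only if $I=(1,\dots,1)$.

Suppose that $\mathbf P/A$ is retract rational. Proposition 2.3 gives a class $\beta$ of degree $5$ such that $\sum_I(-1)^{|I|}\beta(p_I)=\pm\Theta(ab)$. This is non-zero by Lemma 1.1 (c). As $5<2r$, this contradicts Lemma 2.4. ■

**2.D. An example.** Let
$$\mathbf N=\{(t_1,t_\sigma,t_\tau,t_{\sigma\tau})\in(\mathbb C^\times)^4\mid t_1t_\sigma t_\tau t_{\sigma\tau}=1\},$$
with the action $(h\cdot t)_g=t_{gh}$ of $A$. If $\zeta^4=1$, we denote by $\underline\zeta$ the fixed point $(\zeta,\zeta,\zeta,\zeta)$. We fix a smooth projective $A$-equivariant compactification $\bar{\mathbf N}$ of $\mathbf N$. The next lemma is a geometric counterpart of the non-triviality of $R$-equivalence on biquadratic norm one tori [CS].

**Lemma 2.6.** *The points $\underline1$ and $\underline i$ of $\bar{\mathbf N}$ are unlinked.*

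PROOF – The set $\mathbf N^\sigma=\{(t,t,t',t')\mid tt'=\pm1\}$ is the disjoint union of two copies of $\mathbb C^\times$. Let $\mathbf R_\sigma$ be the closure in $\bar{\mathbf N}$ of the copy $tt'=1$. Since $\bar{\mathbf N}^\sigma$ is smooth, $\mathbf R_\sigma$ is one of its connected components, and is a projective line. The element $\tau$ acts on it by $t\mapsto t^{-1}$, so its only $A$-fixed points are $\underline1$ and $\underline{-1}$. Define $\mathbf R_\tau$ and $\mathbf R_{\sigma\tau}$ in the same way.

If $g$ and $h$ are distinct non-trivial elements of $A$, then
$$\mathbf R_g\cap\bar{\mathbf N}^h=\{\underline1,\underline{-1}\}\subset\mathbf R_h.$$
Hence $\mathbf R_\sigma\cup\mathbf R_\tau\cup\mathbf R_{\sigma\tau}$ meets no other component of any of the three fixed loci. It is therefore a connected component of $\Sigma(\bar{\mathbf N})$, and it does not contain $\underline i$. ■

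REMARK 2.7 – By Theorem 2.5, $\mathbf N^3/A$ is not retract rational. Yet every field of multiplicative invariants of $A$ has trivial unramified Brauer group, by a theorem of Barge [Ba]. So Theorem 2.5 is not a consequence of the Brauer obstruction. □

## 3. A semisimple class of the spin group

**3.A. The set-up.** *Throughout this section, $n\geqslant4$ is an even integer and $\mathbf H=\mathbf{Spin}(V)$, where $V$ is a vector space of dimension $2n$ with a non-degenerate quadratic form $q$.*

We write $(v,w)=q(v+w)-q(v)-q(w)$, so that $vw+wv=(v,w)$ in the Clifford algebra. Choose a basis of isotropic vectors $e_{\pm1},\dots,e_{\pm n}$ whose only non-zero products are $(e_j,e_{-j})=1$.

The corresponding maximal torus $\mathbf T$ of $\mathbf H$ consists of elements $t(x)$, for $x\in\mathbb C^n$, acting on $e_{\pm j}$ by $\exp(\pm2\pi ix_j)$. We have $t(x)=1$ if and only if $x\in\mathbb Z^n$ and $\sum x_j$ is even. The centre $\mathbf Z(\mathbf H)$ is a Klein four-group, generated by $t(1,0,\dots,0)$ and $t(\frac12,\dots,\frac12)$. Let
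$$s=t\left(\tfrac12,\tfrac14,\dots,\tfrac14,0\right).$$
Its image in the adjoint group is one of the quasi-isolated elements classified in [Bo]. We denote by $\mathbf C$ its conjugacy class in $\mathbf H$ and by $\mathbf L$ its centralizer.

By Steinberg's connectedness theorem, $\mathbf L$ is connected. Its roots are the $x_j-x_k$ with $j\neq k$ in $\{2,\dots,n-1\}$, so it is a Levi subgroup. Hence $\mathbf C\simeq\mathbf H/\mathbf L$ is rational: it contains the product of two opposite unipotent radicals as an open subset.

We identify $A$ with a subgroup of the Weyl group by
$$\sigma(x)=(-x_1,x_2,\dots,x_{n-1},-x_n),\qquad\tau(x)=(-x_n,-x_2,\dots,-x_{n-1},-x_1).$$
Both elements involve an even number of sign changes and normalize $\mathbf L$. Moreover,
$$\sigma(s)=s\cdot t(-1,0,\dots,0)\qquad\text{and}\qquad\tau(s)=s\cdot t\left(-\tfrac12,\dots,-\tfrac12\right).$$
Thus $g\mapsto g(s)s^{-1}$ identifies $A$ with $\mathbf Z(\mathbf H)$. It follows that $\mathbf C$ is stable under multiplication by $\mathbf Z(\mathbf H)$. This action of the centre is the action of $A\subset N_{\mathbf H}(\mathbf L)/\mathbf L$ on $\mathbf H/\mathbf L$ by right translation.

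**3.B. Frames.** A *frame* is a family $\mathcal F=(\ell_1,\ell_2,\ell_3,\ell_4,M,M')$ of totally isotropic subspaces of $V$, of dimensions $1,1,1,1,n-2,n-2$, such that
$$V=(\ell_1\oplus\ell_2)\perp(\ell_3\oplus\ell_4)\perp(M\oplus M').$$
The orthogonal group is transitive on frames. The stabilizer of the standard frame
$$(\langle e_1\rangle,\langle e_{-1}\rangle,\langle e_{-n}\rangle,\langle e_n\rangle,\langle e_2,\dots,e_{n-1}\rangle,\langle e_{-2},\dots,e_{1-n}\rangle)$$
is the image of $\mathbf L$. So the variety of frames has two connected components, exchanged by any reflection. We identify $\mathbf C$ with the component of the standard frame. The action of $A$ then reads
$$\sigma\cdot\mathcal F=(\ell_2,\ell_1,\ell_4,\ell_3,M,M'),\qquad\tau\cdot\mathcal F=(\ell_3,\ell_4,\ell_1,\ell_2,M',M).\tag{3.1}$$

**3.C. A morphism to $\mathbf N$.** Let $S$ be the simple module of the Clifford algebra. If $\Lambda$ is a maximal totally isotropic subspace of $V$, the spinors killed by $\Lambda$ form a line $S^\Lambda$, whose annihilator in $V$ is exactly $\Lambda$ [Ch, Chapter III]. To a frame we attach the four lines $S^\Lambda$ given by
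$$\Lambda=\ell_1+\ell_3+M,\quad\ell_2+\ell_4+M,\quad\ell_1+\ell_3+M',\quad\ell_2+\ell_4+M'.\tag{3.2}$$
The substitutions (3.1) permute these lines simply transitively. They are linearly independent, since for the standard frame they are distinct weight spaces of $\mathbf T$.

Let $A$ act on $\mathbf C\times V\times S^*$ through the first factor. For a point $(\mathcal F,v,\xi)$, we denote by $v_j$ the component of $v$ in $\ell_j$. Let $\mathbf O$ be the $A$-stable dense open subset on which the four $v_j$ are non-zero and $\xi$ is non-zero on the four lines (3.2).

For $(\mathcal F,v,\xi)\in\mathbf O$, choose a non-zero spinor $\psi$ killed by $\ell_2+\ell_3+M$. Then $v_1\psi$ and $v_4\psi$ span the first and the second of the lines (3.2), respectively. So
$$\varphi(\mathcal F,v,\xi)=\frac{\xi(v_1\psi)}{\xi(v_4\psi)}$$
defines an invertible regular function on $\mathbf O$.

**Lemma 3.3.** *We have $\varphi\cdot(\varphi\circ\sigma)=-(v_1,v_2)/(v_3,v_4)$.*

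PROOF – The spinor $\psi'=v_1v_4\psi$ is killed by $\ell_1+\ell_4+M$. Since $v_2\psi=v_3\psi=0$, the Clifford relations give
$$v_2\psi'=(v_1,v_2)\,v_4\psi\qquad\text{and}\qquad v_3\psi'=-(v_3,v_4)\,v_1\psi.$$
In particular $\psi'\neq0$. By (3.1), $\varphi\circ\sigma=\xi(v_2\psi')/\xi(v_3\psi')$, and the formula follows. ■

Composition with $\tau$ inverts the right-hand side in Lemma 3.3. Hence $\prod_{g\in A}\varphi\circ g=1$, and we obtain an equivariant morphism
$$\Psi=(\varphi\circ g)_{g\in A}:\mathbf O\longrightarrow\mathbf N.$$

**3.D. Two fixed points.**

**Proposition 3.4.** *For $\zeta\in\{1,i\}$, there is an equivariant rational map $\mathbb C^2\dashrightarrow\Psi^{-1}(\underline\zeta)$.*

PROOF – Consider the fields
$$F=\mathbb C(y,z),\qquad E=F^\sigma=\mathbb C(y^2,z),\qquad K=F^A=\mathbb C(y^2,z^2).$$
We need a point of $\mathbf O(F)$ at which $\varphi=\zeta$, and on which the Galois action of $A$ agrees with the given action.

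*First step: the frame.* If $\zeta=1$, put $\epsilon=z$ and $c_1=\cdots=c_{n-2}=1$. If $\zeta=i$, put $\epsilon=1$, $c_1=y^2$ and $c_2=\cdots=c_{n-2}=1$. In both cases $\epsilon\in E$ and $-\epsilon/\tau(\epsilon)=\zeta^2$.

Let $V'$ be the $F$-vector space with basis $f_1,\dots,f_4$ and $w_k,w'_k$ for $1\leqslant k\leqslant n-2$. Give it the quadratic form
$$\sum_j\lambda_jf_j+\sum_k(\mu_kw_k+\mu'_kw'_k)\longmapsto\epsilon\lambda_1\lambda_2+\tau(\epsilon)\lambda_3\lambda_4+\sum_kc_k\mu_k\mu'_k.$$
Let $A$ act semilinearly on $V'$ as follows. The element $\sigma$ exchanges $f_1$ with $f_2$ and $f_3$ with $f_4$, and fixes the other basis vectors. The element $\tau$ exchanges $f_1$ with $f_3$, $f_2$ with $f_4$, and $w_k$ with $w'_k$.

This action is compatible with the form. The fixed $K$-subspace is parametrized by $\lambda_1\in F$ and $\mu_k\in E$, and carries the form
$$\mathrm{Tr}_{E/K}\big(\epsilon\,N_{F/E}(\lambda_1)\big)+\sum_kc_kN_{E/K}(\mu_k).$$
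Writing $\theta$ for the binary form $\mu\mapsto\mathrm{Tr}_{E/K}(\epsilon\mu^2)$, this is
$$\big(\langle1,-y^2\rangle\otimes\theta\big)\ \perp\ \big(\langle c_1,\dots,c_{n-2}\rangle\otimes\langle1,-z^2\rangle\big).$$

We claim that this form is hyperbolic. Since $\mathbb C\subset K$, complex factors can be ignored, and the sum of two copies of any non-degenerate form is hyperbolic. If $\zeta=1$, then $\theta$ is hyperbolic and $n-2$ is even, which proves the claim. If $\zeta=i$, then $\theta\simeq\langle1,z^2\rangle$. The form is then the sum of two copies of $\langle1,y^2\rangle\otimes\langle1,z^2\rangle$ and $n-4$ copies of $\langle1,z^2\rangle$, and the claim follows again.

The fixed subspace is therefore isometric to $V\otimes K$. This identifies $V'$ with $V\otimes F$, and the semilinear action with the Galois action. Let
$$\mathcal F=(Ff_1,Ff_2,Ff_3,Ff_4,\langle w_k\rangle_k,\langle w'_k\rangle_k)\qquad\text{and}\qquad v=f_1+f_2+f_3+f_4\in V\otimes K.$$
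After composing the identification with a reflection of $V$ if necessary, we have $\mathcal F\in\mathbf C(F)$. By (3.1), the Galois conjugate of $\mathcal F$ by $g\in A$ is $g\cdot\mathcal F$.

*Second step: the linear form.* Let $\psi\in S\otimes F$ be a non-zero spinor killed by $\ell_2+\ell_3+M$, and set $\chi=f_1\psi$. The four Galois conjugates of $\chi$ span the four lines (3.2). In particular $f_4\psi=\gamma\,\sigma(\chi)$ for some $\gamma\in F^\times$.

These conjugates are linearly independent over $F$. So the $K$-linear map
$$S^*\otimes K\longrightarrow F,\qquad\xi\longmapsto\xi(\chi)$$
becomes surjective after extending scalars to $F$, and hence is surjective.

Given $\mu\in F^\times$, choose $\xi\in S^*\otimes K$ with $\xi(\chi)=\mu$. Then $(\mathcal F,v,\xi)\in\mathbf O(F)$, and the two actions of $A$ agree on this point. At this point,
$$\varphi=\frac{\mu}{\gamma\,\sigma(\mu)}\qquad\text{and}\qquad\varphi\circ\sigma=\frac{\sigma(\mu)}{\sigma(\gamma)\,\mu}.$$
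Lemma 3.3 gives $(\gamma\,\sigma(\gamma))^{-1}=-\epsilon/\tau(\epsilon)=\zeta^2$, that is, $N_{F/E}(\zeta\gamma)=1$. By Hilbert's Theorem 90, we can choose $\mu$ with $\mu/\sigma(\mu)=\zeta\gamma$. Then $\varphi=\zeta$, and so $\varphi\circ g=g(\zeta)=\zeta$ for all $g\in A$. ■

**Corollary 3.5.** *There is a simply connected smooth projective $A$-variety $\mathbf Y$ which contains $\mathbf O$ as an open subset and has two unlinked fixed points.*

PROOF – Choose an equivariant projective compactification $\bar{\mathbf O}$ of $\mathbf O$, and let $\mathbf Y$ be the resolution of the closure of the graph of $\Psi$ in $\bar{\mathbf O}\times\bar{\mathbf N}$. It is rational, hence simply connected, and $\Psi$ extends to an equivariant morphism $\mathbf Y\to\bar{\mathbf N}$. By Proposition 3.4 and Lemma 1.4, the fibres over $\underline1$ and $\underline i$ each contain a fixed point. These two points are unlinked by Lemma 2.6. ■

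## 4. Non-rational classes

Let $n_1,\dots,n_r$ be even integers, all at least $4$. We denote by $\mathbf H_j$, $s_j$, $\mathbf C_j$, $\mathbf L_j$ and $\mathbf Y_j$ the objects of §3 attached to $n_j$. Embed $A$ diagonally in $\mathbf Z(\mathbf H_1)\times\cdots\times\mathbf Z(\mathbf H_r)$, and let
$$\mathbf G=(\mathbf H_1\times\cdots\times\mathbf H_r)/A.$$
This is a connected semisimple group. Let $\bar s$ be the image of $(s_1,\dots,s_r)$ in $\mathbf G$.

**Theorem 4.1.** *If $r\geqslant3$, the conjugacy class of $\bar s$ in $\mathbf G$ is not retract rational. In particular, it is neither rational nor stably rational.*

PROOF – The class of $(s_1,\dots,s_r)$ is the closed subvariety $\mathbf C_1\times\cdots\times\mathbf C_r$, and it is stable under multiplication by $A$ (see §3.A). So the class of $\bar s$ is isomorphic to $(\mathbf C_1\times\cdots\times\mathbf C_r)/A$.

Each $\mathbf Y_j$ is equivariantly birational to the product of $\mathbf C_j$ with an affine space on which $A$ acts trivially. Hence the class of $\bar s$ is stably birational to $(\mathbf Y_1\times\cdots\times\mathbf Y_r)/A$. By Corollary 3.5 and Theorem 2.5, this variety is not retract rational. ■

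EXAMPLE 4.2 – If $n=4$, then $\dim\mathbf H=28$ and $\dim\mathbf L=6$. For $\mathbf G=\mathbf{Spin}_8^3/A$, we thus get a closed non-rational class of dimension $66$. □

REMARK 4.3 – The neutral component of $C_{\mathbf G}(\bar s)$ is the Levi subgroup $(\mathbf L_1\times\cdots\times\mathbf L_r)/A$, and its group of components is a Klein four-group. The class therefore has an étale covering of degree $4$ which is rational, and even isomorphic to a semisimple adjoint orbit. □

REMARK 4.4 – Lemma 2.4 is applied in degree $5$, so the argument says nothing for $r\leqslant2$. Nor does it decide whether all the classes of a simple group, or of a simply connected group, are rational. □
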